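\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\usepackage{thmtools,thm-restate}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]

\title{A short proof of the upper bound for spherical two-distance sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A spherical two-distance set is a set of unit vectors in which the scalar products of distinct vectors take two values. Glazyrin and Yu proved that, for $n\geq 7$, the largest such set in $\R^n$ has $\frac{n(n+1)}2$ points whenever $n+3$ is not an odd square. We give a short self-contained proof by linear algebra. It covers all dimensions at once and needs neither Gegenbauer polynomials nor a computer. The main step is to sum an eigenvector inequality of Balla over the points of an equiangular set, which bounds the size of the set in a few lines.
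\end{abstract}

\section{Introduction}

A finite subset of the unit sphere $\mathbb{S}^{n-1}\subset\R^n$ is a two-distance set if the scalar products of its distinct points take exactly two values. Let $g(n)$ be the largest size of such a set. The midpoints of the edges of a regular simplex show that $g(n)\geq\frac{n(n+1)}2$. Delsarte, Goethals, and Seidel \cite{del77} proved that $g(n)\leq\frac{n(n+3)}2$, and equality holds for $n=2,6,22$. The midpoints were shown to be optimal for $7\leq n\leq 39$, $n\neq 22,23$, by Musin \cite{mus09}, and in further finite ranges of dimensions in \cite{bar13,yu17}. Glazyrin and Yu \cite{gla18} then obtained the general result, whose proof is the subject of this note.

\begin{restatable}[Glazyrin--Yu]{theorem}{twodist}\label{thm:main}
If $n\geq 7$ and $n$ is not of the form $(2k+1)^2-3$ with $k\in\mathbb{N}$, then
$$g(n)=\frac{n(n+1)}2.$$
\end{restatable}

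Classical arguments reduce the theorem to a question about equiangular sets, that is, sets of unit vectors with scalar products $\pm\frac1a$. We write $M_{\frac1a}(d)$ for the largest size of such a set in $\R^d$. The difficult part is to show that $M_{\frac1a}(d)\leq\frac{d(d-1)}2$ when $a\geq3$ and $d\geq a^2-1$. In \cite{gla18}, large dimensions are handled by combining Yu's bound \cite{yu17} for $d\leq 3a^2-16$ with a general bound on few-distance sets, applied to twice-derived sets. For $n<359$ that proof relies on semidefinite programming computations \cite{kin19,yu17}.

A second route is now available. Balla \cite{bal21} proved that
\begin{equation}\label{eq:balla}
M_{\frac1a}(d)\leq\max\left\{\frac{(a^2-1)(a^2-2)}2,\ 2d\right\},
\end{equation}
and Djaljapayan, Liao, and Yu \cite[Lemma 6.2]{dja26} deduced from \eqref{eq:balla} exactly the statement on equiangular sets that Theorem \ref{thm:main} requires. The deduction is short, and the work lies in \eqref{eq:balla}. Balla's method for real lines starts from a projection inequality and continues with the graph of negative scalar products: the vectors are switched, the degrees of the graph are bounded, and the estimates are improved by variants of the Alon--Boppana theorem.

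We show that this graph is not needed. Above the threshold $\frac{(a^2-1)(a^2-2)}2$, a common factor can be cancelled from a slightly weakened form of Balla's starting inequality. Summing the result over all points gives the following bound.

\begin{restatable}{theorem}{equiang}\label{thm:equiang}
For every real $a\geq3$ and every $d\geq 1$,
$$M_{\frac1a}(d)\leq\max\left\{\frac{(a^2-1)(a^2-2)}2,\ ad+1\right\}.$$
\end{restatable}

This is weaker than \eqref{eq:balla}, and a bound of similar shape for complex lines also appears in \cite{bal21}. Our contribution is its short proof, which is enough for Theorem \ref{thm:main} in all dimensions. The four lemmas below are known. We credit each of them and prove it in full, so the argument does not depend on any cited result.

Section \ref{sect:two} recalls two facts about large two-distance sets. Section \ref{sect:equiang} contains the bounds for equiangular sets, including Theorem \ref{thm:equiang}. We prove Theorem \ref{thm:main} in Section \ref{sect:proof} and note some further consequences in Section \ref{sect:discuss}.

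\section{Two-distance sets}\label{sect:two}

Throughout this section, $\{x_1,\ldots,x_N\}\subset\mathbb{S}^{n-1}$ is a two-distance set with scalar products $\beta<\alpha<1$. The first lemma is due to Musin \cite{mus09}.

\begin{lem}\label{lem:sign}
If $N>\frac{n(n+1)}2$, then $\alpha+\beta<0$.
\end{lem}

\begin{proof}
Symmetric $n\times n$ matrices form a space of dimension $\frac{n(n+1)}2$, so $\sum_i c_ix_ix_i^T=0$ for some real $c_i$, not all zero. Then $\sum_i c_i(x_i,x_j)^2=0$ for each $j$, and taking the trace gives $\sum_i c_i=0$. Hence
$$0<(1-\alpha)(1-\beta)\sum_i c_i^2=\sum_{i,j}c_ic_j\big((x_i,x_j)-\alpha\big)\big((x_i,x_j)-\beta\big)=-(\alpha+\beta)\Big|\sum_i c_ix_i\Big|^2,$$
and so $\alpha+\beta<0$.
\end{proof}

The second is the integrality condition of Neumann (see \cite{lem73}) and of Larman, Rogers, and Seidel \cite{lar77}.

\begin{lem}\label{lem:odd}
If $N>2n+2$, then $\frac{2-\alpha-\beta}{\alpha-\beta}=2k+1$ for a positive integer $k$.
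\end{lem}

\begin{proof}
The equality holds with $k=\frac{1-\alpha}{\alpha-\beta}>0$. Let $G$ be the Gram matrix of the set, $J$ the all-ones matrix, and $\Phi$ the $0$--$1$ matrix marking the pairs with scalar product $\beta$. Then $(\alpha-\beta)(kI-\Phi)=G-\alpha J$ has rank at most $n+1<N/2$. So $k$ is a root of multiplicity greater than $N/2$ of the characteristic polynomial of $\Phi$, a monic integer polynomial of degree $N$. Another algebraic conjugate of $k$ would have the same multiplicity, which is impossible. Thus $k$ is a rational algebraic integer, that is, an integer.
\end{proof}

\section{Upper bounds for equiangular sets}\label{sect:equiang}

Let $v_1,\ldots,v_N\in\R^d$ be unit vectors with $(v_i,v_j)=\pm\frac1a$ for $i\neq j$, where $a>1$. Put
$$F=\sum_{i=1}^N v_iv_i^T,\qquad \rho=1+\frac{N-1}{a^2},\qquad m=\frac{a^2-1}2,$$
and let $\lambda=\lambda_1\geq\ldots\geq\lambda_d$ be the eigenvalues of $F$. Since $(Fv_j,v_j)=\rho$ for every $j$, we have
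\begin{equation}\label{eq:basic}
\sum_i\lambda_i=\tr F=N,\qquad \sum_i\lambda_i^2=\tr F^2=N\rho,\qquad \rho\leq\lambda\leq 1+\frac{N-1}a.
\end{equation}
For the last inequality, note that $\lambda$ is also an eigenvalue of the Gram matrix, and that the absolute values in each row of that matrix add up to $1+\frac{N-1}a$.

\subsection{Two applications of the Cauchy--Schwarz inequality}

We begin with a form of the relative bound \cite{lem73}.

\begin{lem}\label{lem:rel}
We have $N\leq d\rho$. In particular, if $a^2\geq d+3$, then $N\leq\frac{d(d+2)}3$.
\end{lem}

\begin{proof}
By \eqref{eq:basic}, $N^2\leq d\sum_i\lambda_i^2=dN\rho$. If $a^2\geq d+3$, this gives $(d+3)N\leq d(d+2+N)$.
\end{proof}

The next lemma is Balla's inequality \cite[Theorem 2.1]{bal21}; see also \cite{ge26}, where it is stated for the Gram matrix. The idea of using the inner product $\tr(AB)$ on symmetric matrices is taken from \cite{bal21}. We choose the test matrix so that no projection has to be computed.

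\begin{lem}\label{lem:vector}
Let $y$ be a unit vector with $Fy=\lambda y$. Then for every $v\in\{v_1,\ldots,v_N\}$,
$$\rho(\lambda-m)\leq(\lambda^2-m\rho)\,(y,v)^2.$$
\end{lem}

\begin{proof}
Let $z=y-\frac{\lambda(y,v)}{\rho}v$, so that $(Fz,v)=0$. Put $c_i=(v_i,v)(v_i,z)$ and $S=\sum_i c_i^2$. Then
$$\sum_i c_i=(Fz,v)=0,\qquad a^2S=(Fz,z)+2m(z,v)^2,$$
where the last term comes from the index with $v_i=v$. The symmetric matrices $A=\sum_i c_iv_iv_i^T$ and $B=\frac12(vz^T+zv^T)$ satisfy
$$\tr AB=S,\qquad \tr A^2=\Big(1-\frac1{a^2}\Big)S+\frac1{a^2}\Big(\sum_i c_i\Big)^2=\frac{2mS}{a^2},\qquad \tr B^2=\frac{|z|^2+(z,v)^2}2.$$
From $(\tr AB)^2\leq\tr A^2\cdot\tr B^2$ we get $a^2S\leq m\big(|z|^2+(z,v)^2\big)$, which is also true when $S=0$. Therefore
$$(Fz,z)\leq m\big(|z|^2-(z,v)^2\big).$$
The left side is $(Fz,y)=\lambda(z,y)=\lambda-\lambda^2(y,v)^2/\rho$. The right side is $m\big(1-(y,v)^2\big)$, because $z$ and $y$ have the same component orthogonal to $v$. It remains to multiply by $\rho$ and rearrange.
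\end{proof}

\subsection{Summing over the points}

\equiang*

\begin{proof}
Suppose that $N>\frac{(a^2-1)(a^2-2)}2$. This is equivalent to $\rho>m$, so $\lambda>m$ by \eqref{eq:basic}. In Lemma \ref{lem:vector} we may then replace $\lambda^2-m\rho$ by the larger number $\lambda^2-m^2$ and cancel $\lambda-m$:
$$\rho\leq(\lambda+m)(y,v_j)^2\qquad\text{for all }j.$$
Since $\sum_j(y,v_j)^2=(Fy,y)=\lambda$, summation gives $N\rho\leq\lambda^2+m\lambda$. By \eqref{eq:basic} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:key}
(N-\lambda)^2=\Big(\sum_{i\geq2}\lambda_i\Big)^2\leq(d-1)(N\rho-\lambda^2)\leq(d-1)m\lambda.
\end{equation}
Write $N=at+1$. Then $\lambda\leq t+1$ by \eqref{eq:basic}, and so $N-\lambda\geq(a-1)t$. Also $m\leq(a-1)^2$, since $a\geq3$. Now \eqref{eq:key} yields $t^2\leq(d-1)(t+1)$. As $t^2>(t-1)(t+1)$, we conclude that $t<d$, that is, $N<ad+1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sect:proof}

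We use the lifting from \cite{del77}, as in \cite{gla18}, and the same two cases as in \cite[Lemma 6.2]{dja26}.

\twodist*

\begin{proof}
Let $e_1,\ldots,e_{n+1}$ be the standard basis of $\R^{n+1}$. The $\frac{n(n+1)}2$ points $e_i+e_j$, $i<j$, lie on a sphere in the hyperplane where the coordinates sum to $2$, and their distances are $\sqrt2$ and $2$. Hence $g(n)\geq\frac{n(n+1)}2$.

Put $d=n+1$, and suppose that $\{x_1,\ldots,x_N\}\subset\mathbb{S}^{n-1}$ is a two-distance set with scalar products $\beta<\alpha$ and $N>\frac{n(n+1)}2=\frac{d(d-1)}2$. Then $N>2n+2$. By Lemmas \ref{lem:sign} and \ref{lem:odd}, $\alpha+\beta<0$ and $a=\frac{2-\alpha-\beta}{\alpha-\beta}$ is an odd integer, $a\geq3$. The unit vectors
$$v_i=\frac{\sqrt2\,x_i+\sqrt{-\alpha-\beta}\;e_{n+1}}{\sqrt{2-\alpha-\beta}}\in\R^d
\qquad\text{satisfy}\qquad
(v_i,v_j)=\frac{2(x_i,x_j)-\alpha-\beta}{2-\alpha-\beta}=\pm\frac1a$$
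for $i\neq j$. The hypothesis on $n$ says that $a^2\neq d+2$, which leaves two cases.

\begin{enumerate}
\item $a^2\geq d+3$. Lemma \ref{lem:rel} gives $N\leq\frac{d(d+2)}3\leq\frac{d(d-1)}2$, since $d\geq7$.

\item $a^2\leq d+1$. Here $\frac{(a^2-1)(a^2-2)}2\leq\frac{d(d-1)}2$. Moreover $d\geq(a-1)(a+1)\geq2a+2$, so $ad+1\leq\frac{d(d-2)}2+1\leq\frac{d(d-1)}2$. Theorem \ref{thm:equiang} gives $N\leq\frac{d(d-1)}2$.
\end{enumerate}

Both cases contradict the assumption on $N$.
\end{proof}

\section{Discussion}\label{sect:discuss}

The two upper bounds on equiangular sets stated in the introduction of \cite{gla18} follow from the same estimates. They can also be derived from \eqref{eq:balla}.

\begin{enumerate}

\item For $a\geq3$ we have $M_{\frac1a}(d)\leq\frac{a^2-1}2\,d$, which implies the bound $d\left(\frac23a^2+\frac47\right)+2$ of \cite[Theorem 3]{gla18}. Indeed, if $\rho\leq m$, then $N\leq md$ by Lemma \ref{lem:rel}. Otherwise $N\leq ad+1\leq(a+1)d\leq md$ by Theorem \ref{thm:equiang}.

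\item Let $a\geq19$ be odd, $D=(a+2)^2-3$, and $K=\frac{(a^2-1)(a^2-2)}2$. The content of \cite[Theorem 2]{gla18} is that an equiangular set in $\R^D$, with any angle, has at most $K$ points. To see this, note that
$$2D+2<aD+1<\frac{D(D+2)}3<K.$$
The last inequality reads $64240<64620$ for $a=19$, and it persists because $\frac D{a^2-2}$ and $\frac{D+2}{a^2-1}$ decrease with $a$. A set with more than $K$ points is too large to be equidistant, so by Lemma \ref{lem:odd} its scalar products are $\pm\frac1b$ with $b\geq3$ odd. Theorem \ref{thm:equiang} excludes $b\leq a$, and Lemma \ref{lem:rel} excludes $b\geq a+2$.

\end{enumerate}

In an exceptional dimension $n=(2k+1)^2-3\geq7$, the proof shows that a two-distance set with more than $\frac{n(n+1)}2$ points must have $\frac{2-\alpha-\beta}{\alpha-\beta}=2k+1$. It does not decide whether such a set exists. Glazyrin and Yu conjectured that in these dimensions $g(n)$ equals either $\frac{n(n+1)}2$ or $\frac{n(n+3)}2$; see \cite[Corollary 6.3]{dja26} for a partial result.

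\end{document}
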